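\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Cohomology of $(\Z/2^n)^3:D_8$]{The Cohomology of the Groups $(\Z/2^n)^3:D_8$ and the Sylow $2$-Subgroup of the Higman--Sims Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sylow $2$-subgroup of the Higman--Sims group is the member $n=2$ of a family of groups $(\Z/2^n)^3:D_8$. We show, without machine computation, that for all $n\ge2$ the mod $2$ cohomology has the same Poincar\'e series and $17$ generators in the same degrees. Exactly two rings occur, one for $n=2$ and one for all $n\ge3$. Our method also proves the conjecture of Eick and Green that the mod $p$ cohomology ring is eventually constant in every coclass family.
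\end{abstract}

\maketitle

\section{Introduction}

The mod $2$ cohomology of the Sylow $2$-subgroup $S$ of the Higman--Sims group was determined by Adem, Carlson, Karagueuzian and Milgram \cite{ACKM}, and machine computation has since reached the Conway group $Co_3$ \cite{KGE}. Such calculations treat one group at a time. However, $S$ is a quotient of a crystallographic group and so belongs to an infinite family. Let
\[
L=\{x\in\Z^3 : x_1+x_2+x_3\text{ is even}\},\qquad T=\R^3/L,
\]
and let $D\cong D_8$ be the group generated by the rotations
\[
s(x_1,x_2,x_3)=(-x_2,x_1,x_3),\qquad t(x_1,x_2,x_3)=(x_1,-x_2,-x_3).
\]
Put $A_n=L/2^nL$ and $S_n=A_n\rtimes D$. Then $S_n$ has order $2^{3n+3}$, and $S_2=S$. Our main theorem covers the whole family.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] The ring $H^*(S_n,\F_2)$ has Poincar\'e series
\[
\frac{(1+x)^2(1-x+x^2)(1+2x^2-x^5)}{(1-x)^2(1-x^4)(1-x^8)}
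\]
and a minimal set of seventeen generators, of degrees
\[
1,1,1,2,2,2,2,3,3,3,3,4,4,5,6,7,8.
\]
\item[(b)] For every $n\ge3$ it is isomorphic, as an algebra over the Steenrod algebra, to the equivariant cohomology ring $H^*_D(T\times BT,\F_2)$.
\item[(c)] The graded ring in \textup{(b)} is not isomorphic to $H^*(S_2,\F_2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=2$, part (a) was obtained in \cite{ACKM} with the help of a computer. (The series is the one in \S6 of that paper; its introduction misprints $2x^2$ as $2x$.) That paper also lists $79$ relations. By (c) this presentation is not valid for $n\ge3$. We identify the ring for $n\geq3$ through (b), but we do not list its relations.
\end{remark}

The proof has three ingredients. The first is a general comparison theorem. Let $p$ be a prime and let a group $G$ act on any lattice $L$ of rank $r$, that is, on a free module of rank $r$ over $\Z$ or $\Z_p$. Fix a $G$-submodule $L_0$ of finite index, a cocycle $\zeta\in Z^2(G,L)$, and a cochain $\eta\in C^2(G,L)$ whose coboundary takes values in $L_0$. Let $\Gamma_n$ be the extension of $G$ by $L/p^nL_0$ with cocycle $\zeta+p^n\eta$.

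\begin{theorem}\label{coclass}
The groups $\Gamma_n$ with $p^n>r$ have isomorphic mod $p$ cohomology as graded $H^*(G,\F_p)$-modules. Those with $p^n>2r$ have isomorphic mod $p$ cohomology rings.
\end{theorem}

After a shift of index, the coclass families of Eick and Leedham-Green have this form \cite{EL,EG2}. Theorem \ref{coclass} therefore proves the conjecture of Eick and Green \cite{EG1} that almost all groups in a coclass family have isomorphic cohomology rings. The groups $S_n$ show that both bounds are sharp for $p=2$, $r=3$.

Eick and Green proved that almost all groups in a family have equivalent Quillen categories. Carlson \cite{Ca} for $p=2$, and Symonds \cite{Sy} in general, proved that only finitely many rings occur in a given coclass. Ellis \cite{El} and Garaialde Oca\~na \cite{Ga} found additive isomorphisms for quotients of certain space groups. Closest to our method is the work of D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{DGG}, who compare equivariantly the cochains of abelian $p$-groups of rank less than $p$.

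The second ingredient is a geometric argument on $T$ and $BT$. It takes the place of the computer calculation in \cite{ACKM} and gives a stronger conclusion.

\begin{theorem}\label{collapse}
For $n\ge2$ the Lyndon--Hochschild--Serre spectral sequence of $S_n=A_n\rtimes D$ collapses at $E_2$, with coefficients in any $\F_2D$-module.
\end{theorem}

The third ingredient is the decomposition of the $D$-module $H^*(A_n,\F_2)$, which we take from \cite{ACKM}. With it we find the generators, and we also determine exactly how far abelian subgroups of rank at least three are from detecting the cohomology.

\begin{theorem}\label{detect}
For $n\ge2$, the ring $H^*(S_n,\F_2)$ is detected on the centralizers of the elementary abelian subgroups of rank two, but not on those of rank three. The classes which vanish on the latter are exactly those which vanish on all abelian subgroups of rank at least three. They form an ideal with Poincar\'e series $x^8/\bigl((1-x^4)(1-x^8)\bigr)$.
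\end{theorem}

Coefficients are in $k=\F_p$ and are omitted from the notation; outside \S\ref{s:poly} we take $p=2$. If $B$ is normal in a group $E$ and $G=E/B$, then $C^*(B)$ denotes the complex $\Hom_B(k[E^{*+1}],k)$ in the derived category of $kG$. Its hypercohomology spectral sequence is the Lyndon--Hochschild--Serre spectral sequence.

\section{Polynomial Cochains and Coclass Families}\label{s:poly}

In this section we prove Theorem \ref{coclass}. Let $L$ be a lattice of rank $r$, regarded as a discrete group. Suppose that $L$ is normal in a group $E$, and put $Q=E/L$. Let $C_d(E,L)$ be the vector space whose basis is the set of orbits of $L$ acting diagonally on $E^{d+1}$ from the left. With the alternating sum of the face maps we get a complex of free $kQ$-modules, and $\Hom_Q(C_*(E,L),k)$ is the standard cochain complex of $E$.

Since $L$ is abelian, $L^{d+1}$ acts on $C_d(E,L)$. Let $I$ be the augmentation ideal of $k[L^{d+1}]$. The subspaces $I^mC_d(E,L)$ form a $kQ$-subcomplex $F^m$. Filtrations of this kind are classical \cite{Q1}, and the cochains which vanish on $F^{m+1}$ are polynomial maps in the sense of \cite{Pa}.

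\begin{lemma}\label{trunc}
For $m\ge r$ the projection $C_*(E,L)\to C_*(E,L)/F^{m+1}$ is a homotopy equivalence of $kQ$-complexes.
\end{lemma}

\begin{proof}
In degree $d$ both complexes are direct sums of subspaces indexed by $Q^{d+1}$, and $Q$ permutes these freely. So both are complexes of free modules, and it suffices to show that $F^{m+1}$ is acyclic.

Choose an $L$-equivariant retraction $f\colon E\to L$. The map it induces on $C_*(E,L)$ is homotopic to the identity by
\[
(g_0,\dots,g_d)\longmapsto\sum_i(-1)^i(fg_0,\dots,fg_i,g_i,\dots,g_d).
\]
Each summand is equivariant for a homomorphism $L^{d+1}\to L^{d+2}$, so the homotopy preserves the filtration. We may therefore assume that $E=L$.

Now $C_d=k[L]^{\otimes d}$ is the bar complex of $k[L]$ with its augmentation filtration. The associated graded complex is the bar complex of the polynomial ring $\operatorname{gr}k[L]=S^*(L/pL)$. By the Koszul resolution, the homology of $F^j/F^{j+1}$ is $\Lambda^j(L/pL)$, concentrated in degree $j$. A basis is given by the images of the cycles
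\[
\sum_{\nu}\operatorname{sgn}(\nu)\,[x_{\nu(1)}-1|\cdots|x_{\nu(j)}-1]\in F^j,
\]
where $\nu$ runs over permutations and $\{x_1,\dots,x_j\}$ over the $j$-element subsets of a basis of $L$. For $m\ge r$ these $2^r$ cycles thus give a basis for the homology of $C_*/F^{m+1}$. They also give a basis of $H_*(L)=\Lambda^*(L/pL)$ \cite[V.6]{Br}. Hence the projection is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{compare}
Let $q$ be a power of $p$, and let $L\subset E$ and $L'\subset E'$ be normal lattices of rank $r$. Suppose we are given an isomorphism $E/qL\cong E'/qL'$ which carries $L/qL$ onto $L'/qL'$. If $q>r$, then $C_*(E,L)$ and $C_*(E',L')$ are homotopy equivalent over $kQ$. If $q>2r$, the resulting isomorphism $H^*(E)\cong H^*(E')$ preserves products and, when $p=2$, Steenrod squares.
\end{proposition}

\begin{proof}
For $x\in L^{d+1}$ we have $x^q-1=(x-1)^q\in I^q$. So for $m<q$ the complex $C_*(E,L)/F^{m+1}$ depends only on the pair $(E/qL,L/qL)$. The first statement follows from Lemma \ref{trunc} with $m=r$.

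Let $P_m$ be the complex of cochains of $E$ which vanish on $F^{m+1}$. These are the cochains which are polynomial of degree at most $m$ on each $L^{d+1}$-orbit. Degrees of polynomial functions add under multiplication, so the cup and cup-$i$ products map $P_r\otimes P_r$ to $P_{2r}$. Both $P_r$ and $P_{2r}$ compute $H^*(E)$, by Lemma \ref{trunc}. If $q>2r$, they consist of the same functions on the powers of $E/qL$ for $E$ as for $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coclass}]
Put $\tilde L=L[1/p]$ and define $G$-modules
\[
B_n=(L\oplus\tilde L)/\{(p^ny,-y):y\in L_0\},\qquad B_\infty=L\oplus\tilde L/L_0 .
\]
The cochains $(\zeta+p^n\eta,-\eta)$ and $(\zeta,-\eta)$ are cocycles with values in $B_n$ and $B_\infty$ respectively. Let $\mathcal E_n$ and $\mathcal E_\infty$ be the corresponding extensions of $G$.

Both $L$ and $\tilde L$ embed in $B_n$, and $\mathcal E_n/\tilde L=\Gamma_n$. The group $\tilde L$ is torsion free and $p$-divisible, so it is acyclic mod $p$. Hence inflation is an isomorphism $H^*(\Gamma_n)\cong H^*(\mathcal E_n)$.

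On the other hand, for $q=p^n$ we have
\[
B_n/qL=L/qL\oplus\tilde L/L_0=B_\infty/qL,
\]
and the two cocycles agree in this quotient. Thus $\mathcal E_n/qL=\mathcal E_\infty/qL$. Proposition \ref{compare} now compares $H^*(\Gamma_n)$ with $H^*(\mathcal E_\infty)$, which does not depend on $n$.
\end{proof}

\begin{corollary}\label{model}
For $n\ge2$ we have $C^*(A_n)\cong C^*(T)\otimes C^*(BT)$ in the derived category of $\F_2D$, where $T$ is regarded as a $D$-manifold. Moreover, Theorem \ref{main}\textup{(b)} holds.
\end{corollary}

\begin{proof}
Take $L_0=L$ and $\zeta=\eta=0$, so that $\mathcal E_\infty=(L\times\tilde L/L)\rtimes D$. Applying $\Hom_{\tilde L/L}(-,k)$ to the homotopy equivalence of Proposition \ref{compare} gives $C^*(A_n)\cong C^*(L\times\tilde L/L)$ when $2^n>3$. The torus $T$ is an equivariant model for $BL$, and $B(\tilde L/L)\to BT$ is an equivariant mod $2$ homology equivalence. For $n\geq3$ we have $2^n>6$, so products and squares are preserved.
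\end{proof}

\section{The Groups $S_n$: Modules and Cohomology}

From now on $L$ is the lattice of the introduction and $n\ge2$. We write $A=A_n$ and identify it with the $2^n$-torsion subgroup of $T$. The basis $v_1=(1,0,1)$, $v_2=(0,1,1)$, $v_3=(-1,0,1)$ of $L$ gives the presentation of $S$ in \cite[\S2]{ACKM}. Put
\[
\tau=ts,\qquad V=\langle t,s^2\rangle,\qquad V'=\langle\tau,s^2\rangle .
\]
A direct calculation gives
\begin{equation}\label{fixed}
\begin{aligned}
T^V&=\langle(\tfrac12,\tfrac12,\tfrac12)\rangle\cong\Z/4,\\
T^{V'}&=\{0,\ (0,0,1),\ (\tfrac12,\pm\tfrac12,0)\}\cong(\Z/2)^2 .
\end{aligned}
\end{equation}
Both groups lie in $A$.

Recall that $H^*(D)=k[a,b,w]/(ab)$ is detected on $V$ and $V'$. Here $a$ and $b$ are the classes of degree one with kernels $V$ and $V'$, and $w$ is the Euler class of the plane representation. We have $H^*(V')=k[a,l]$ with $l$ dual to $s^2$, and $w$ restricts to $l(l+a)$. The restrictions from $D$ to $\langle t\rangle$ and $\langle\tau\rangle$ are surjective, with kernels $(a,w)$ and $J=(b,w)$ respectively.

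Let $M=\Hom(L,k)$, $N=k[D/\langle t\rangle]$ and $K=k[D/V']$. The eight characters $\frac12(\pm1,\pm1,\pm1)$ of $T$ fall into four pairs $\pm\chi$, which form a $D$-set $\Sigma\cong D/\langle\tau\rangle$. The four pairs reduce to elements which span $M$ and sum to zero. The pairs $\pm v_1,\pm v_2,\pm v_3,\pm(v_1-v_2+v_3)$ play the same role for $M^*$, and they form $D/\langle t\rangle$. We obtain exact sequences
\begin{equation}\label{seqs}
0\to k\to k[\Sigma]\to M\to0,\qquad 0\to M\to N\to k\to0 .
\end{equation}
Since $k[\Sigma]$ is free over $V$ and $N$ is free over $V'$, it follows that
\begin{equation}\label{heller}
M|_V\cong\Omega^{-1}k,\qquad M|_{V'}\cong\Omega k .
\end{equation}
Let $\sigma\in H^1(D,M)$ be the class of the second sequence in \eqref{seqs}.

\begin{lemma}\label{mods}
Connecting homomorphisms identify $H^*(D,M)$ with the ideal $J$, and $H^*(D,M^*)$ with the ideal $(a,w)$, raising degrees by one. The module $H^*(D,M)$ is generated by $H^0$ and $\sigma$. For $i\ge1$, the twofold connecting homomorphism identifies $H^i(D,M\otimes M)$ with the part of $J^2$ in degree $i+2$, and this group is spanned by products of classes from $H^*(D,M)$.
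\end{lemma}

\begin{proof}
The first statement follows from the first sequence in \eqref{seqs} and the dual of the second. The class $\sigma$ is nonzero on $V'$ while $b$ is zero there, so $\sigma$ corresponds to $w$ modulo $b^2$. This gives the second statement.

For $i\ge1$ the group $H^i(\langle\tau\rangle,M)$ has dimension one. It is spanned by the restriction of $a^{i-1}\sigma$, because $N$ is free over $\langle\tau\rangle$. Tensoring the first sequence with $M$ therefore gives exact sequences
\[
0\to H^i(D,M\otimes M)\to H^{i+1}(D,M)\to k\to0\qquad(i\ge1).
\]
So $H^i(D,M\otimes M)$ has dimension $i+1$ and embeds in $H^{i+2}(D)$. The embedding takes products to products. These span the part of $J^2=(b^2,bw,w^2)$ in degree $i+2$, which also has dimension $i+1$.
\end{proof}

As a $D$-algebra, $H^*(A)=\Lambda^*(M)\otimes S^*(M)$. The exterior generators have degree one, the polynomial generators have degree two and come from $BT$, and $\Lambda^*(M)=k\oplus M\oplus M^*\oplus k$. Choose a basis $y_1,y_2,y_3$ of $M=S^1(M)$ on which $D$ acts as the unitriangular group fixing $y_1$. By \eqref{heller}, $V'$ is the four-group with $[M,V']=\langle y_1\rangle$. Let $e_1,e_2,e_3$ be the same basis in $\Lambda^1(M)$, and put $\omega=e_1e_2e_3$.

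We use the following results of \cite[\S\S4--6]{ACKM}, none of which depends on the computer calculation of $H^*(S)$. First, $S^*(M)^D=k[d_2,d_4,d_8]$, where subscripts are cohomological degrees, $d_2=y_1$ and $d_4=y_2(y_1+y_2)$. Second, $S^2(M)=N\oplus K$ with $d_4$ spanning $K^D$, and multiplication is an isomorphism of $D$-modules
\begin{equation}\label{factor}
k[d_8]\otimes\bigl(k\oplus M\oplus (k[d_2]\otimes N)\bigr)\otimes\bigl(k\oplus (k[d_4]\otimes K)\bigr)\cong S^*(M).
\end{equation}
Third, $M\otimes M^*\cong k\oplus kD$. Finally, the Poincar\'e series of $H^*(D,H^*(A))$ is the one displayed in Theorem \ref{main}.

By \eqref{factor}, $H^*(A)$ is a direct sum of modules
\begin{equation}\label{summands}
U=U_1\otimes U_2\otimes U_3,
\end{equation}
each multiplied by a monomial in $\omega,d_2,d_4,d_8$. Here $U_1\in\{k,M,M^*\}$ comes from the exterior algebra, $U_2\in\{k,M,N\}$, and $U_3\in\{k,K\}$.

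\section{The Collapse of the Spectral Sequence}

We say that a complex of $kD$-modules \emph{splits} if in the derived category it is the direct sum of its shifted cohomology modules. This holds as soon as there is, for each $j$, a morphism from $H^j[-j]$ to the complex which induces the identity on $H^j$. By Corollary \ref{model} we can treat $BT$ and $T$ separately.

\begin{proposition}\label{BT}
The complex $C^*(BT)$ splits.
\end{proposition}

\begin{proof}
The group $T\rtimes D$ acts on the real vector space of complex valued functions $f$ on the eight characters which satisfy $f(-\chi)=\overline{f(\chi)}$. This space is a sum of planes $\rho_i$, $i\in\Sigma$, which are permuted by $D$. The stabilizer of $i$ in $D$ fixes a nonzero vector of $\rho_i$.

Let $\Sigma_d$ be the $D$-set of monomials of degree $d$ in the elements of $\Sigma$. There is an exact sequence
\[
0\to k[\Sigma_{d-1}]\xrightarrow{\ \mu\ }k[\Sigma_d]\to S^d(M)\to0,
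\]
where $\mu$ is multiplication by the sum of the elements of $\Sigma$. Consider the equivariant vector bundle on $\Sigma_d\times BT$ which is $\bigoplus_i\rho_i^{\oplus m_i}$ over the monomial with exponents $m_i$. Its top Stiefel--Whitney class $\phi_d\in H_D^{2d}(\Sigma_d\times BT)$ is the same thing as a morphism $k[\Sigma_d][-2d]\to C^*(BT)$. On cohomology this morphism is the projection onto $S^d(M)$.

The class $\phi_d$ pulls back to $\phi_{d-1}\phi_1$ over $\Sigma_{d-1}\times\Sigma$. The composite $\phi_d\mu$ is the transfer of this pullback along the projection to $\Sigma_{d-1}$, so it equals $\phi_{d-1}\cdot\tr(\phi_1)$. The class $\tr(\phi_1)\in H^2_D(BT)$ restricts to zero on $BT$, by \eqref{seqs}. As $H^1(BT)=0$, it is inflated from $D$. It vanishes on $D$ because of the fixed vectors, so it is zero. Hence $\phi_d\mu=0$, and $\phi_d$ factors through $S^d(M)[-2d]$.
\end{proof}

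\begin{proposition}\label{T}
The complex $C^*(T)$ splits.
\end{proposition}

\begin{proof}
The fixed point $0$ splits off $H^0$, and $H^1$ is the lowest cohomology of what remains. This gives the required morphisms for $j=0,1$. The equivariant Thom class of the point $0$ gives the one for $j=3$. For $j=2$ there is a single obstruction
\[
o\in\Ext^2_{kD}(H^2(T),H^1(T))=H^2(D,M\otimes M).
\]

Let $H$ be $V$ or $V'$, and consider the spectral sequence converging to $H^*_H(T)$. By \eqref{heller}, in high degrees each of its four rows is a shifted copy of the polynomial ring $H^*(H)$. Also $H^2(H,M\otimes M)$ is $H^4(V)$ or $H^0(V')$, and the second differential from row $2$ to row $1$ is multiplication by $o|_H$. If $o|_H\ne0$, then $H_H^*(T)$ has rank at most two over $H^*(H)$. But by the localization theorem and \eqref{fixed} its rank is $|T^H|=4$.

So $o$ vanishes on $V$ and $V'$. The same is then true of its image in $H^4(D)$, and Lemma \ref{mods} gives $o=0$.
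\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
By Corollary \ref{model} and the two propositions, $C^*(A)$ splits. So does its tensor product with any $kD$-module.
\end{proof}

In particular $H^*(S_n)$ has the Poincar\'e series stated in Theorem \ref{main}. We fix a splitting of $C^*(A)$. For every subgroup $H\subseteq D$ it gives an isomorphism of $H^*(H)$-modules
\begin{equation}\label{split}
H^*(A\rtimes H)\cong\bigoplus_{i,j}H^i(H,H^j(A)),
\end{equation}
and these isomorphisms commute with restriction.

\section{Generators for the Cohomology of $S_n$}

In this section we finish the proof of Theorem \ref{main}(a). We begin with the column $E_2^{0,*}=H^*(A)^D$. Besides $d_2,d_4,d_8$ and $\omega$, it contains the following determinants, which go back to M\`ui \cite{Mu}:
\begin{gather*}
\mu_1=e_1,\qquad\mu_2=e_1e_2,\qquad\mu_3=e_1y_2+e_2y_1,\\
\mu_4=\sum e_ie_jy_m,\qquad\mu_6=\sum e_ie_jy_m^2,\qquad\mu_7=\sum e_my_iy_j(y_i+y_j).
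\end{gather*}
The sums are over $\{i,j,m\}=\{1,2,3\}$ with $i<j$.

\begin{lemma}\label{invariants}
These ten classes are a minimal set of generators of $H^*(A)^D$.
\end{lemma}

\begin{proof}
The eight classes $1,\omega,\mu_i$ are linearly independent over $S^*(M)$, as one sees by comparing coefficients in each exterior degree. The fixed subspaces have the following dimensions; they are the constant terms of the series in \cite[\S6]{ACKM}.
\begin{center}
\begin{tabular}{c|cccccc}
$U$ & $k$ & $M$ & $N$ & $K$ & $M\otimes K$ & $N\otimes K$\\ \hline
$U^D$ & 1&1&1&1&1&1\\
$(M\otimes U)^D$ & 1&2&2&1&3&3\\
$(M^*\otimes U)^D$ & 1&2&2&2&3&3
\end{tabular}
\end{center}
By \eqref{factor}, $H^*(A)^D$ therefore has Poincar\'e series
\[
\frac{1+x+x^2+2x^3+x^4+x^6+x^7}{(1-x^2)(1-x^4)(1-x^8)} .
\]
So the eight classes are a basis over $k[d_2,d_4,d_8]$.

For minimality, use the bigrading by exterior and polynomial degree. The only products of two of the classes $\omega,\mu_i$ which have the same bidegree as one of them are $\mu_1^2=\mu_1\mu_2=\mu_3^2=0$ and $\mu_1\mu_3=d_2\mu_2$.
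\end{proof}

Next we name four classes in $E_2^{1,*}$. Let $\sigma\in H^1(D,\Lambda^1M)$ and $\pi\in H^1(D,S^1M)$ be the two copies of the class $\sigma$. Let $\sigma^*\in H^1(D,\Lambda^2M)$ correspond to $w$ in Lemma \ref{mods}, and let $\kappa\in H^1(D,K)=H^1(V')$ correspond to $l$. Their total degrees are $2,3,3,5$.

\begin{lemma}\label{E2gens}
The ring $E_2$ is generated by $H^*(A)^D$, $H^*(D)$ and $\sigma,\pi,\sigma^*,\kappa$.
\end{lemma}

\begin{proof}
We examine the summands \eqref{summands}. If $U_2=N$, then $U$ is induced from $\langle t\rangle$, so $H^*(D,U)$ is generated over $H^*(D)$ by $H^0$. If $U_2\ne N$ and $U_3=k$, the claim follows from Lemma \ref{mods} and $M^*\otimes M\cong k\oplus kD$.

Now let $U_2\neq N$ and $U_3=K$. The module $H^*(D,K)=H^*(V')$ is generated over $H^*(D)$ by $1$ and $l$. By \eqref{heller} we have $H^i(D,M^*\otimes K)=H^{i+1}(V')$. Here the products of $H^*(D,M^*)$ with $H^*(D,K)$ span the ideal $(a,w)=(a,l^2)$ of $H^*(V')$, which contains all classes with $i\ge1$.

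In the remaining cases $U=M\otimes U'$, where $K$ is a tensor factor of $U'$. Then $N\otimes U'$ is free. By \eqref{seqs}, multiplication by $\sigma$ or $\pi$ maps $H^{i-1}(D,U')$ onto $H^i(D,U)$ for $i\ge1$. We conclude by induction on the number of factors $M$.
\end{proof}

Lift the ten invariants and $a,b,w,\sigma,\pi,\sigma^*,\kappa$ to $H^*(S_n)$ by \eqref{split}. By Theorem \ref{collapse} and the two lemmas, these seventeen classes generate. Their degrees are those in Theorem \ref{main}.

\begin{proposition}
The seventeen generators are a minimal set.
\end{proposition}

\begin{proof}
Suppose that a nontrivial homogeneous linear combination of them is decomposable. Restriction to $A$ and Lemma \ref{invariants} show that it involves none of the ten invariants. So it is a combination of $w$ and $\sigma$, or a combination of $\pi$ and $\sigma^*$, or it is $\kappa$.

Let $\mathcal T\subset H^*(A\rtimes V')$ be the ideal generated by $a$ and the $H^*(V')$-torsion. It is compatible with the direct sum \eqref{split}. By \eqref{heller}, $H^0(V',M)=\hat H^{-1}(V')$ is torsion. Hence $H^1(S_n)=\langle a,b,\mu_1\rangle$ restricts into $\mathcal T$, and so does every decomposable class of degree at most three. The classes $w,\sigma,\pi,\sigma^*$ restrict to different summands. Modulo torsion each of these summands embeds in $H^*(V')$, and the four classes become $l(l+a),1,1,l(l+a)$. None is divisible by $a$, so the first two cases cannot occur.

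For $\kappa$, restrict to $E=A^{V'}\times V'\cong(\Z/2)^4$ and work modulo the ideal $(a,l^2)$ of $H^*(E)$. Torsion classes vanish on $E$, so $H^1(S_n)$ restricts into $(a)$. The group $A^{V'}$ is the annihilator of $y_1$ in $\Omega_1A\cong M^*$. Thus $d_2$ and the $e_i$ vanish on it, while $d_4$ does not. It follows that $H^2(S_n)$ and $H^3(S_n)$ vanish on $A^{V'}$, and so restrict into $(a,l)$. Every decomposable class of degree five therefore restricts into $(a,l^2)$.

On the other hand, let $\theta,\theta'$ be the permutation basis of $K$, so that $\theta+\theta'=d_4$. Then $\kappa$ restricts to $l\otimes\theta+(l+a)\otimes\theta'$ in $H^1(V',K)$. Its restriction to $E$ is thus $l\cdot d_4|_{A^{V'}}$ modulo $(a,l^2)$, which is not zero.
\end{proof}

\section{Detection}

In this section we prove Theorem \ref{detect}. We need two known facts about a finite $2$-group $\Gamma$.

\begin{enumerate}
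\item[(i)] A class with nonzero restriction to a central subgroup of order two is not a zero divisor in $H^*(\Gamma)$ (see \cite{BH}).
\item[(ii)] Let $\mathcal C$ be a collection of subgroups. Suppose a class vanishes on each elementary abelian subgroup whose centralizer is not conjugate into a member of $\mathcal C$. Then some power of it is a sum of transfers from members of $\mathcal C$ \cite{Be}.
\end{enumerate}

Let $\mathcal K\subset H^*(S_n)$ be the sum of the groups $H^1(D,U)$ over those summands \eqref{summands} with $U_1=U_2=M$ and $U_3=K$. By \eqref{heller},
\[
H^1(D,M\otimes M\otimes K)=H^1(V',\Omega^2k)=\hat H^{-1}(V')=k .
\]
So $\mathcal K$ has Poincar\'e series $x^8/\bigl((1-x^4)(1-x^8)\bigr)$. It is annihilated by $H^{>0}(D)$, and it restricts injectively to $A\rtimes V'$.

\begin{lemma}\label{vanish}
$\mathcal K$ vanishes on the centralizer of every elementary abelian subgroup $E$ of rank three.
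\end{lemma}

\begin{proof}
If $E\subset A$, the centralizer is $A$, and $\mathcal K$ vanishes there. Otherwise $E$ contains an involution outside $A$, and one of $a,b,w$ is nonzero on it. By (i) this class is not a zero divisor on the centralizer of $E$. But it annihilates $\mathcal K$.
\end{proof}

\begin{lemma}\label{kernel}
A class $\xi$ which vanishes on all abelian subgroups of rank at least three lies in $\mathcal K$.
\end{lemma}

\begin{proof}
Let $H$ be $\langle t\rangle$, $V$ or $V'$, and let $\epsilon$ be the product of the nonzero elements of $H^1(H)$. If $H'$ is a complement to $A$ in $A\rtimes H$, its centralizer there is $A^H\times H'$, which is abelian of rank at least three. An elementary abelian subgroup of $A\rtimes H$ either contains such a complement, or $\epsilon$ vanishes on it. By (ii), a power of $\epsilon$ is a sum of transfers from the groups $A^H\times H'$. Such transfers annihilate $\xi|_{A\rtimes H}$, so this class is $H^*(H)$-torsion.

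By \eqref{split}, the component $\xi_U\in H^i(D,U)$ of $\xi$ in any summand has torsion restriction to each of the three groups $H$. If $i=0$ then $\xi_U=0$, since $\xi$ vanishes on $A$. For $i\ge1$ there are three cases.

If $U_2=N$, then $H^{>0}(D,U)$ restricts injectively to $H^{>0}(\langle t\rangle,U)$. This has no torsion, so $\xi_U=0$.

If $U_2\ne N$ and $U_3=k$, then $H^{>0}(D,U)$ embeds in $H^*(D)$ by a map which commutes with restriction, by Lemma \ref{mods} and $M^*\otimes M\cong k\oplus kD$. The image of $\xi_U$ is torsion on $V$ and $V'$, hence zero on both. So again $\xi_U=0$.

If $U_2\ne N$ and $U_3=K$, then $U_1\otimes U_2$ is stably isomorphic over $V'$ to $\Omega^jk$, with $-1\le j\le2$. The group $H^i(D,U)=\hat H^{i-j}(V')$ restricts injectively and $H^*(D)$-linearly to a summand of $H^i(V',U)$. It contains nonzero torsion only when $i<j$. This forces $i=1$ and $U_1=U_2=M$.
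\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
An abelian subgroup of rank at least three lies in the centralizer of an elementary abelian subgroup of rank three. So the two lemmas show that both kernels in the theorem equal $\mathcal K$. Each such abelian subgroup also lies in the centralizer of an elementary abelian subgroup of rank two. Finally, $\mathcal K$ is detected on $A\rtimes V'$, which is the centralizer of $A^{V'}\cong(\Z/2)^2$.
\end{proof}

\begin{remark}
For $n=2$, detection on centralizers of rank two subgroups is a theorem of \cite{ACKM}. The arXiv version of that paper also asserts, in Remark 1.5 and Lemma 8.2, that nine abelian centralizers of rank at least three suffice. This cannot hold in degree eight, where $\mathcal K$ contains the class represented by $\mu_1\pi d_4$. We have not used that assertion.
\end{remark}

\section{The Exceptional Ring $H^*(Syl_2(HS))$}

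It remains to prove Theorem \ref{main}(c). Call a class \emph{large} if it lies outside some prime ideal of dimension four. Consider the following property of a graded ring:
\begin{itemize}
\item[$(*)$] there are three large classes of degree three whose pairwise products are zero.
\end{itemize}

\begin{lemma}
The ring $H^*_D(T\times BT)$ has property $(*)$.
\end{lemma}

\begin{proof}
By \eqref{fixed}, $T^{V'}$ is the union of three $D$-orbits. Pull their equivariant Thom classes back from $H^3_D(T)$. The orbits are disjoint, so the pairwise products vanish.

For $z\in T^{V'}$, restrict to $H^*_{V'}(\{z\}\times B(T^{V'}))=H^*(V'\times T^{V'})$. This is a polynomial ring in four variables, and it is finite over $H^*_D(BT)$. So the kernel of the restriction is a prime of dimension four. The Thom class of the orbit of $z$ restricts to the Euler class of the $V'$-module $\R^3$, which is $al(l+a)\ne0$.
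\end{proof}

\begin{proposition}
The ring $H^*(S_2)$ does not have property $(*)$.
\end{proposition}

\begin{proof}
We write $A=A_2$ multiplicatively. Let $u=v_1v_3$, which is the point $(0,0,\frac12)$ of $T$, and let $y$ be the point $(\frac12,\frac12,0)$. Put $g=v_1v_2^{-1}$ and $c=uy$. Then $u$ has order four, it is centralized by $s$, and it is inverted by $t$ and $\tau$. By \eqref{fixed}, $Z=A^{V'}=\langle u^2,y\rangle$ and $A^V=\langle c\rangle$.

By \cite[\S2]{ACKM} there are three conjugacy classes of elementary abelian subgroups of rank four, represented by
\[
\mathcal V_0=Z\times\langle s^2,\tau\rangle,\quad \mathcal V_1=Z\times\langle s^2,u\tau\rangle,\quad \mathcal V_2=Z\times\langle gs^2,\tau\rangle ,
\]
and $Z\times\langle gs^2,u\tau\rangle$ is conjugate to $\mathcal V_2$. By Quillen's theorem \cite{Q2}, a class is large exactly when it is nonzero on one of the $\mathcal V_j$. Suppose that $\alpha_0,\alpha_1,\alpha_2$ satisfy $(*)$. Each $H^*(\mathcal V_j)$ is a domain, so after renumbering, $\alpha_i$ is nonzero on $\mathcal V_j$ if and only if $i=j$.

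Let $i\in\{0,1\}$, and consider the three subgroups of index two in $\mathcal V_i$ which contain $Z$. The subgroup $Z\times\langle s^2\rangle$ lies in $\mathcal V_{1-i}$. The subgroup $Z\times\langle u^i\tau\rangle$ lies in a conjugate of $\mathcal V_2$, and the third is conjugate to it by $s$. So $\alpha_i$ vanishes on all three. Having degree three, $\alpha_i|_{\mathcal V_i}$ is the product of the three corresponding linear forms.

Now consider
\[
P=\langle u,\tau\rangle\times\langle y\rangle\times\langle s^2\rangle\cong D_8\times(\Z/2)^2 .
\]
Its cohomology is detected on $\mathcal V_0$ and $\mathcal V_1$. Let $l\in H^1(P)$ be the projection onto the last factor. Let $\lambda_i$ be the class of degree one on the first factor which is nonzero on $u^i\tau$ and zero on $u^{1-i}\tau$. The previous paragraph gives
\[
\alpha_i|_P=\lambda_i\,l\,(l+\lambda_i).
\]
We have $\lambda_i(u)=\lambda_i(c)=1$. Hence on each of the subgroups $\langle u\rangle\times\langle s^2\rangle$ and $\langle c\rangle\times\langle s^2\rangle$, both $\alpha_0$ and $\alpha_1$ restrict to $el^2\ne0$. Here $e$ is the exterior generator for the factor $\Z/4$.

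In particular $\alpha_0$ is nonzero on $\langle u,t\rangle\times\langle s^2\rangle\cong D_8\times\Z/2$. So it is nonzero on $\langle u^2,u^jt,s^2\rangle$ for some $j\in\{0,1\}$. Since $c^2=u^2$, this is the maximal elementary abelian subgroup of
\[
B=\langle c\rangle\times\langle u^jt,s^2\rangle\cong\Z/4\times(\Z/2)^2 .
\]
Thus $\alpha_0|_B$ is not nilpotent, and so it is not a zero divisor in $H^*(B)$. But $\alpha_1|_B\ne0$, because $B$ contains $\langle c,s^2\rangle$. Hence $\alpha_0\alpha_1\ne0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Part (c) shows that when $p=2$ and $r=3$, the condition $p^n>2r$ in Theorem \ref{coclass} cannot be relaxed to include $n=2$. Nor can $p^n>r$ be relaxed to include $n=1$. Indeed $H^*(A_1)=S^*(M)$ with $M$ in degree one, so \eqref{factor} and Lemma \ref{mods} give
\[
\dim H^3(S_1)\le\sum_{j=0}^3\dim H^{3-j}(D,S^jM)=4+3+3+2=12,
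\]
whereas $\dim H^3(S_n)=14$ for $n\ge2$.
\end{remark}

\begin{thebibliography}{ACKM}

\bibitem[ACKM]{ACKM} A. Adem, J. F. Carlson, D. B. Karagueuzian and R. J. Milgram, \emph{The cohomology of the Sylow $2$-subgroup of the Higman--Sims group}, J. Pure Appl. Algebra \textbf{164} (2001), 275--305. Numbering refers to the arXiv version of August 2000.

\bibitem[Be]{Be} D. J. Benson, \emph{The image of the transfer map}, Arch. Math. \textbf{61} (1993), 7--11.

\bibitem[BH]{BH} C. Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford \textbf{44} (1993), 155--163.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[Ca]{Ca} J. F. Carlson, \emph{Coclass and cohomology}, J. Pure Appl. Algebra \textbf{200} (2005), 251--266.

\bibitem[DGG]{DGG} A. D\'iaz Ramos, O. Garaialde Oca\~na and J. Gonz\'alez-S\'anchez, \emph{Cohomology of uniserial $p$-adic space groups}, arXiv:1603.03197.

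\bibitem[EG1]{EG1} B. Eick and D. J. Green, \emph{The Quillen category of finite $p$-groups and coclass theory}, arXiv:1310.0844.

\bibitem[EG2]{EG2} B. Eick and D. J. Green, \emph{Cochain sequences and the Quillen category of a coclass family}, arXiv:1505.01701.

\bibitem[EL]{EL} B. Eick and C. R. Leedham-Green, \emph{On the classification of prime-power groups by coclass}, Bull. London Math. Soc. \textbf{40} (2008), 274--288.

\bibitem[El]{El} G. Ellis, \emph{Cohomological periodicities of crystallographic groups}, J. Algebra \textbf{445} (2016).

\bibitem[Ga]{Ga} O. Garaialde Oca\~na, \emph{Cohomology of uniserial $p$-adic space groups with cyclic point group}, arXiv:1706.06753.

\bibitem[KGE]{KGE} S. A. King, D. J. Green and G. Ellis, \emph{The mod-$2$ cohomology ring of the third Conway group is Cohen--Macaulay}, Algebr. Geom. Topol. \textbf{11} (2011), 719--734.

\bibitem[Mu]{Mu} H. M\`ui, \emph{Modular invariant theory and the cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{22} (1975), 319--369.

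\bibitem[Pa]{Pa} I. B. S. Passi, \emph{Group Rings and Their Augmentation Ideals}, Lecture Notes in Math. 715, Springer, 1979.

\bibitem[Q1]{Q1} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra \textbf{10} (1968), 411--418.

\bibitem[Q2]{Q2} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem[Sy]{Sy} P. Symonds, \emph{Rank, coclass and cohomology}, arXiv:1902.02888.

\end{thebibliography}

\end{document}
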